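# First-order transitions and phase boundaries for spin-2 bosons in a one-dimensional optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously the phase boundaries of the infinite spin-2 boson chain near its SU(5) point, where the numerically found ferromagnetic, dimerized and trimerized regions meet. Both boundaries of the dimerized region are lines of first-order transitions, across which the probability of a nearest-neighbor singlet jumps by asymptotically $1/5$. At distance $\delta$ from the SU(5) point they are displaced from the mean-field lines by amounts of order $\delta^{3/2}$, with coefficients obtained in closed form. The region between them contains two different local orders, uniaxial and biaxial. The proof uses neither a spectral gap nor reflection positivity. The sign of the displacement suggests that $^{87}$Rb is not on the trimerized side.

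---

Optical lattices turn spinor Bose gases into quantum magnets. In the Mott insulator [1] the density is frozen, and superexchange couples the hyperfine spins of neighboring atoms. The scattering lengths of an alkali atom are often similar in different spin channels. The resulting magnet is then a weakly perturbed SU($n$) ferromagnet, in which quantum fluctuations must choose among many nearly degenerate states.

For spin 2, mean-field theory gives ferromagnetic (F), polar (P) and cyclic (C) phases [2,3]. Using the density matrix renormalization group, Chen, Xue, McCulloch, Chung and Yip [4] found that in one dimension P and C give way to dimerized (D) and trimerized (T) phases, and they sketched the boundaries. Later work addressed the critical theory of T [5,6] and the dynamic response [7]. Dimerization has been proved for the pure singlet coupling [8]. To our knowledge, neither the positions of the FD and DT lines nor the order of these transitions has been established. Numerical work is especially difficult near the SU(5) point, where D and T have very similar spectra [7].

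Here we settle both questions near that point. Spin-wave theory supplies a candidate answer, but a crossing of two approximate energies could still be a smooth crossover. We therefore also prove that a domain wall is costly at every length scale, and deduce that the exact energy density has a kink. We do not prove dimer long-range order or criticality. The names D and T refer to the identifications of Ref. [4].

The bond Hamiltonian at unit filling is $\epsilon_0P_0+\epsilon_2P_2+\epsilon_4P_4$. Here $P_S$ projects two neighbors onto total spin $S$, and $\epsilon_S\propto-1/a_S<0$, with $a_S$ the scattering length. Subtracting $\epsilon_4$ and using $|\epsilon_4|/2$ as the unit of energy gives, on an open chain,
$$H_N=\sum_{i=1}^{N-1}(1-T_{i,i+1}+v_{i,i+1}),\qquad v=(5c_2-10c_1)P_0-7c_1P_2, \tag{1}$$
where $T$ exchanges two spins. In the ternary coordinates $x_S=\epsilon_S/(\epsilon_0+\epsilon_2+\epsilon_4)$ of Ref. [4],
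$$c_1=\frac{2(x_2-x_4)}{7x_4},\qquad c_2=\frac{2(10x_2-7x_0-3x_4)}{35x_4}. \tag{2}$$
The SU(5) point $c=0$ is the center of the triangle. Put $\delta=\max(|c_1|,|c_2|/4)$, $\hat c=c/\delta$, $Q=5P_0$ and $K=\sum_i(1-T_{i,i+1})$. Let $E_N$ be the ground-state energy and $e=\lim E_N/N$. The letters $C$ and $\kappa$ denote large and small positive constants, which may change from line to line.

Mean-field theory serves as our reference. A product state $z^{\otimes N}$ has bond energy $\delta u(z)$, where
$$u(z)=\hat c_1(f^2-4)+\hat c_2\theta,\qquad f=|\langle z,\mathbf Sz\rangle|,\qquad \theta=\langle zz|Q|zz\rangle . \tag{3}$$
In a basis in which the $S^a$ are imaginary, $\theta=|z\cdot z|^2$. Choose the phase of $z$ so that $\operatorname{Re}z\perp\operatorname{Im}z$. Then $f\le4|\operatorname{Re}z||\operatorname{Im}z|$, that is, $f^2+4\theta\le4$. Equality holds exactly for real spinors and for rotations of $\cos t\,|2\rangle+\sin t\,|{-2}\rangle$.

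Let $u_0=\min u$, and let $\mathcal M$ be the set of minimizers. Up to rotations it consists of:

- $z_{\rm F}=|2\rangle$ in the sector F, where $c_1<0$ and $c_2>4c_1$;
- all real spinors in the sector P, where $c_2<\min(0,4c_1)$;
- $z_{\rm C}=(|2\rangle+\sqrt2\,|{-1}\rangle)/\sqrt3$ in the sector C, where $c_1,c_2>0$.

The real spinors include the uniaxial state $z_{\rm U}=|0\rangle$ and the biaxial state $z_{\rm B}=(|2\rangle+|{-2}\rangle)/\sqrt2$. All four named states are critical points of $f^2$ and $\theta$, and hence of $u$ for every $c$.

The CF line is exact along its whole length for an elementary reason. If $c_1\le0\le c_2$, then $v\ge0$ and $e=0$. If $c_1>0$, the state $z_{\rm C}$ gives $e\le-4c_1$. Our result concerns the rest of the diagram.

**Theorem.** *The following statements hold as $\delta\to0$.*

*(a) Uniformly in $\hat c$, one has $e=\min\{0,e_{\rm C},e_{\rm U},e_{\rm B}\}+o(\delta^{3/2})$. With $[t]=\max(t,0)^{3/2}$,*
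$$\begin{aligned}e_{\rm C}&=-4c_1-\tfrac4\pi[2c_1],\\ e_{\rm U}&=c_2-4c_1-\tfrac8{3\pi}\big([-c_2]+[3c_1-c_2]\big),\\ e_{\rm B}&=c_2-4c_1-\tfrac4{3\pi}\big([-c_2]+[4c_1-c_2]+2[c_1-c_2]\big).\end{aligned} \tag{4}$$

*(b) For every sufficiently small $c_1\ne0$, the concave function $c_2\mapsto e$ has a kink at a point $c_2^*$, where its slope $\langle Q\rangle$ drops from $1+o(1)$ to $o(1)$. This point is*
$$c_2^*=\begin{cases}4c_1+(\lambda_{\rm F}+o(1))|c_1|^{3/2},&c_1<0,\\ (\lambda_{\rm T}+o(1))\,c_1^{3/2},&c_1>0,\end{cases} \tag{5}$$
$$\lambda_{\rm F}=\frac{32+24\sqrt3}{3\pi}\approx7.81,\qquad \lambda_{\rm T}=\frac{8(\sqrt3-\sqrt2)}{\pi}\approx0.81 .$$

*(c) For sufficiently small $c_1<0$, the saturated ferromagnet minimizes the energy density, that is, $e=0$, if and only if $c_2\ge c_2^*$.*

*(d) Let $\hat c$ converge to a point inside F, inside C, or inside P with $\hat c_1\neq0$. Every local limit of translation-invariant states of energy density $e$ is then a mixture of rotations of one product state. This state is $z_{\rm F}$ in F and $z_{\rm C}$ in C. In P it is $z_{\rm U}$ if $\hat c_1>0$ and $z_{\rm B}$ if $\hat c_1<0$.*

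We first compute the spin-wave energies, as has been done for three-dimensional condensates in Refs. [9–11]. For $w\perp z$, write
$$u\Big(\frac{z+w}{|z+w|}\Big)=u(z)+2\operatorname{Re}\langle w,g(z)\rangle+A_z(w)+O(|w|^3),$$
with $A_z$ a real quadratic form. Since $u$ has bounded second derivatives on $\mathbb{CP}^4$,
$$|g(z)|^2\le C\,(u(z)-u_0). \tag{6}$$
For $z\in\mathcal M$, let $\omega(p,z)$ be the bottom of the spectrum of the four-mode boson Hamiltonian $p^2a^\dagger\!\cdot a\,+:\!A_z(a)\!:$. It is nonpositive and nondecreasing in $p\ge0$. Set
$$\zeta(z)=\frac1\pi\int_0^\infty\omega(p,z)\,dp .$$

A mode with form $\alpha|w|^2+\beta\operatorname{Re}w^2$ contributes $\frac12\big(\sqrt{(p^2+\alpha)^2-\beta^2}-p^2-\alpha\big)$ to $\omega$. It therefore contributes $-\alpha^{3/2}y(\beta^2/\alpha^2)$ to $\zeta$, where $y(t)=\sum_{k\ge1}y_kt^k$ has positive coefficients and $y(1)=2^{3/2}/6\pi$. In particular, $\mu(\operatorname{Re}w)^2$ or $\mu(\operatorname{Im}w)^2$ contributes $-\mu^{3/2}/6\pi$.

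If $f=0$, the matrix $\nu^{ab}=\langle z,S^aS^bz\rangle$ is real, with $\operatorname{tr}\nu=6$ and $\operatorname{tr}\nu^2=\langle(\mathbf S_1\cdot\mathbf S_2)^2\rangle=12+6\theta$. Its eigenvalues can thus be written
$$\nu_k=2-2\sqrt\theta\cos(\varphi+2\pi k/3),\qquad k=0,1,2.$$
For real $z$ one has $\cos3\varphi=1-\frac12\det\nu$. This equals $1$ exactly on the orbit of $z_{\rm U}$ and $-1$ exactly on that of $z_{\rm B}$.

Define $G(r,\varphi)=\sum_k(1-r\cos(\varphi+2\pi k/3))^{3/2}$ and expand it in $r$. The linear term vanishes. Every higher coefficient is a nonnegative combination of the functions $\cos3j\varphi$, and the cubic one is $\frac3{64}\cos3\varphi$. For $0\le r\le1$ it follows that
$$\begin{aligned}G(r,\varphi)&\le G(r,0)-\tfrac3{64}r^3(1-\cos3\varphi),\\ G(r,0)&\le(1-r^2)G(0,0)+r^2G(1,0)-\tfrac3{64}r^2(1-r).\end{aligned} \tag{7}$$

For real $z$, the form $A_z$ depends only on $\operatorname{Im}w$ and has eigenvalues $-4\hat c_2$ and $4(\hat c_1\nu_k-\hat c_2)$. Hence, in P and on its boundary,
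$$\zeta=-\frac4{3\pi}\Big(|\hat c_2|^{3/2}+(2\hat c_1-\hat c_2)^{3/2}\,G\big(\tfrac{2\hat c_1}{2\hat c_1-\hat c_2},\varphi\big)\Big).$$
Since $G(-r,\varphi)=G(r,\varphi+\pi)$, Eq. (7) gives for real spinors
$$\zeta(z)\ge\zeta(z_{\rm U,B})+\kappa(1\mp\cos3\varphi)\qquad(\hat c_1\gtrless0), \tag{8}$$
with $\kappa$ depending on $\hat c$.

On the PC line, $\hat c=(1,0)$ and $\mathcal M=\{f=0\}$. There $A_z=4\sum_a(\operatorname{Re}\langle w,S^az\rangle)^2$, so $\zeta=-\frac4{3\pi}2^{3/2}G(\sqrt\theta,\varphi)$. Inside C, the coupling $c_2$ only adds a number-conserving term in the fourth mode $\bar z$, and $\zeta=-\frac4\pi(2\hat c_1)^{3/2}$. In F and on the CF line, $A_z$ conserves the boson number and $\zeta=0$.

On the FP line, $\hat c=(-1,-4)$ and $u=4-f^2-4\theta$. Expanding at $\cos t\,|2\rangle+\sin t\,|{-2}\rangle$, where $\theta=\sin^22t$, gives
$$A_z=8|w_0|^2-8\sin2t\operatorname{Re}w_0^2+12\,|w_1\sin t+\bar w_{-1}\cos t|^2 .$$
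The last term has the same $\omega$ as two modes with $\alpha=6$ and $\beta=6\sqrt\theta$. Thus $\zeta=-(8^{3/2}+2\cdot6^{3/2})\,y(\theta)$. Moreover, $\omega(0,z)\ge-C\theta$ on all of $\mathcal M$.

The values of $\delta u+\delta^{3/2}\zeta$ at the four named states are $0$ and the energies (4). We have also obtained a barrier on each of the two lines. Let $(z_-,z_+)$ be $(z_{\rm F},z_{\rm B})$ on FP and $(z_{\rm C},z_{\rm U})$ on PC. Then
$$\begin{aligned}\zeta(z)&\ge(1-\theta)\zeta(z_-)+\theta\zeta(z_+)+\kappa\,\theta(1-\theta)\qquad(z\in\mathcal M),\\ u(z)&\ge(1-\theta)u(z_-)+\theta u(z_+).\end{aligned} \tag{9}$$
The second inequality holds for all $z$, and also for $\hat c$ near the line.

To justify these formulas we first treat finite chains and then pass to infinite length. Call a site excited relative to $z$ if its state is orthogonal to $z$, and let $\mathcal N_z$ count the excited sites. The Hilbert space decomposes into sectors labeled by Young diagrams with rows $l_1\ge\dots\ge l_5$. Let $J$ be the operator equal to $N-l_1$ on each sector. The bound on $J$ below is an SU(5) version of one in Ref. [12].

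**Lemma 1.** *Let $q,q'$ be commuting one-site projectors, with sums $\mathcal N,\mathcal N'$ over the chain. Then*
$$1-T_{ii'}\le4NK,\qquad J\le4N^2K, \tag{10}$$
$$q_i\le2\mathcal N/N+CNK, \tag{11}$$
$$\sum_iq'_iq_{i\pm1}\le C\mathcal N'(\mathcal N/N+NK). \tag{12}$$
*In each sector $\mathcal N_z\ge J$, and the uniform average over $z$ satisfies*
$$\int\mathbf 1(\mathcal N_z=J+k)\,dz\le\binom{k+3}3\prod_{a=1}^4\frac a{l_1-l_{a+1}+a}, \tag{13}$$
*with equality for $k=0$. If $J\le N/4$, the product lies between $\kappa N^{-4}$ and $CN^{-4}$.*

*Proof.* The exchange $T_{ii'}$ is a product of fewer than $2N$ adjacent exchanges, each used at most twice. The triangle and Cauchy–Schwarz inequalities give the first bound. The operator $\sum_{i<i'}T_{ii'}$ equals the sum of the contents of the diagram, which is at most $N(l_1-1)/2$. Thus $NJ/2\le\sum_{i<i'}(1-T_{ii'})\le2N^3K$.

For (11), square $\|q_i\psi\|\le\|q_{i'}\psi\|+\|(1-T_{ii'})\psi\|$ and average over $i'$. For (12), apply (11) to the chain with site $i$ deleted, multiply by $q'_i$ and sum over $i$. The old bonds contribute at most $\mathcal N'K$ to the resulting kinetic term, and the new bonds $(i-1,i+1)$ at most $C\mathcal N'K$.

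In an irreducible U(5) representation, the lowest eigenspace of $\mathcal N_z$ is the U(4) representation $(l_2,\dots,l_5)$, with eigenvalue $J$. The eigenspace $J+k$ is obtained from it by monomials of degree $k$ in four commuting lowering operators. Schur's lemma and Weyl's dimension formula give (13). ∎

**Lemma 2.** *For small $\delta$ and all $N$,*
$$H_N\ge\tfrac12K+\delta(N-1)u_0-C\delta(1+N\sqrt\delta).$$

*Proof.* Fix $z$, put $\mathcal N=\mathcal N_z$, and write $\sum_iv_{i,i+1}=\delta(V_0+V_1+V_2)$, where $V_d$ changes $\mathcal N$ by $\pm d$. Creating one excitation on an empty bond has amplitude $g(z)/2$. In any state, Cauchy–Schwarz gives
$$\begin{aligned}|\langle V_0\rangle-(N-1)u(z)|&\le C\langle\mathcal N\rangle,\\ |\langle V_1\rangle|&\le C|g(z)|\sqrt{N\langle\mathcal N\rangle}+C\langle\mathcal N\rangle,\\ |\langle V_2\rangle|&\le C\langle\mathcal N+2\rangle^{1/2}\langle\mathcal N+N^2K\rangle^{1/2}.\end{aligned} \tag{14}$$
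The last line uses (12) on each eigenspace of $\mathcal N$. With (6) we obtain, for $0\le s\le1$,
$$\sum_d\cosh(ds)\langle V_d\rangle\ge(N-1)\frac{u_0+u(z)}2-C\langle1+\mathcal N+N^2K\rangle . \tag{15}$$

Let $\Psi$ be a ground state of $H_N-K/2$, with energy $E$. Following Agmon's method of exponential weights [13], take the normalized state $\Phi\propto e^{-s\mathcal N}\Psi$. The eigenvalue equation gives
$$E=\tfrac12\langle K\rangle_\Phi+\delta\sum_d\cosh(ds)\langle V_d\rangle_\Phi . \tag{16}$$
Set $s=1$. By (13),
$$\int\langle(\mathcal N_z-J)e^{-2\mathcal N_z}\rangle_\Psi\,dz\le C\int\langle e^{-2\mathcal N_z}\rangle_\Psi\,dz .$$
Some $z$ therefore has $\langle\mathcal N\rangle_\Phi\le C+4N^2\langle K\rangle_\Phi$. If $N^2\delta$ is below a small constant, (15) and (16) give $E\ge\delta(N-1)u_0-C\delta$. The Hamiltonian of a longer chain is a sum over such segments with shared endpoints. ∎

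We call $W$ a *collective observable* if, up to $o(1)$ in norm, it is a fixed self-adjoint polynomial in averages of one-site operators over intervals of length proportional to $N$. Its symbol $W(z)$ is its limiting expectation in $z^{\otimes N}$. The next lemma uses the Fock space of excitations familiar from mean-field Bose gases [14], but allows $\mathcal M$ to be degenerate and singular.

**Lemma 3.** *Let $\delta\to0$ and $N\sqrt\delta\to\ell\in(0,\infty)$, and let $\hat c$ converge. Define $\mathcal M$, $\omega$ and $\zeta$ at the limit of $\hat c$. For every collective $W$ and every $\eta>0$, there are a subsequence and spinors $z_N\to z\in\mathcal M$ such that*
$$H_N+\delta W\ge\delta\big((N-1)u(z_N)+\ell\zeta(z)+\omega(0,z)+W(z)-\eta\big). \tag{17}$$
*If one of the four named states $z$ belongs to $\mathcal M$, then*
$$E_N\le\delta\big((N-1)u(z)+\ell\zeta(z)+o(1)\big).$$

*Proof.* In this proof constants may depend on $\ell$ and $W$. Let $\Psi$ be a ground state of $H_N+\delta W$, with energy $E\le\delta(N-1)u_0+C\delta$. Lemma 2 and (10) give $\langle J\rangle_\Psi\le C$. For small fixed $s$ and large $N$, Eq. (13) then gives
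$$\int\langle e^{-2s\mathcal N_z}\rangle_\Psi\,dz\ge\kappa N^{-4},\qquad\int\langle e^{-s\mathcal N_z}\rangle_\Psi\,dz\le Cs^{-4}N^{-4}.$$
We can thus choose $z_N$ so that $\Phi\propto e^{-s\mathcal N}\Psi$ satisfies
$$\langle e^{s\mathcal N}\rangle_\Phi\le Cs^{-4},\qquad\langle\mathcal N\rangle_\Phi\le\rho:=Cs^{-1}\log(1/s). \tag{18}$$

The analog of (16), together with (15), gives $N(u(z_N)-u_0)\le C(\rho+N^2\langle K\rangle_\Phi)$. The operator $W$ is bounded and changes $\mathcal N$ by a bounded amount. So by (6) and (14), removing the factors $\cosh(ds)$ costs
$$|\langle H_N+\delta W\rangle_\Phi-E|\le Cs^2\delta\,(\rho+N^2\langle K\rangle_\Phi).$$
For small $s$, Lemma 2 now implies $N^2\langle K\rangle_\Phi\le C$. We fix $s$ so small that the last error is below $\eta\delta/2$. Along a subsequence, $z_N\to z\in\mathcal M$ and $\sqrt N\,g(z_N)\to\gamma$. Identify $z_N^\perp$ with $z^\perp$ by unitaries tending to the identity.

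The $m$-excitation component of $\Phi$ is a symmetric $(z^\perp)^{\otimes m}$-valued function of $m$ distinct sites. The operator $K$ is its discrete Dirichlet form, in which neighboring excitations may change places. Extend this function to coinciding sites by copying nearby values, rescale it to $[0,1]^m$, and interpolate. The result is bounded in $H^1$. By compactness, a further subsequence converges in $L^2$, together with its traces on the diagonals, for every $m$.

By (18) the limit is a normalized Fock vector. By (14) and (18), large $m$ contribute uniformly little to $V_0-(N-1)u(z_N)$, $V_1$ and $V_2$. At fixed $m$, pair creation and annihilation converge to the diagonal traces. All other terms that involve two adjacent excitations vanish by (12). Also $\langle W\rangle_\Phi\to W(z)$, and the Dirichlet form is lower semicontinuous. Therefore the lower limit of $\delta^{-1}\langle H_N\rangle_\Phi-(N-1)u(z_N)$ is at least an expectation of
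$$\sum_{k\ge0}\Big((\pi k/\ell)^2a_k^\dagger\!\cdot a_k\,+:\!A_z(a_k)\!:\Big)+\gamma\cdot a_0^\dagger+\bar\gamma\cdot a_0 , \tag{19}$$
where $k$ labels the cosine basis of $L^2[0,1]$.

The polynomial $2\operatorname{Re}\langle w,\gamma\rangle+A_z(w)$ is the limit of $N$ times the change of $u$ under $z_N\to z_N+w/\sqrt N$. It is bounded below, so it has a minimizer $w_*$. Displacing $a_0$ by $w_*$ removes the linear term in (19). The constant so produced is absorbed by replacing $z_N$ with the normalized $z_N+w_*/\sqrt N$. What remains has ground-state energy $\sum_{k\ge0}\omega(\pi k/\ell,z)$. By monotonicity, this sum lies between $\ell\zeta(z)+\omega(0,z)$ and $\ell\zeta(z)$. This proves (17).

For the upper bound, $g(z)=0$. Take an approximate ground state of (19) with finitely many particles and modes, and sample it on the lattice. Its wave functions are smooth, so all the terms above converge, including $N^2\langle K\rangle$. ∎

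We now pass to long chains. Cutting a bond lowers the energy by at most $C\delta$, since $1-T+v\ge-C\delta$. Hence $E_L\le Le+C\delta$. Joining two chains is harder, because a bond between unrelated states costs an energy of order one. The next lemma shows that it can be done at cost $O(\delta)$.

**Lemma 4.** *For small $\delta$ and all $L$, one has $|E_L-Le|\le C\delta$, with an absolute constant $C$.*

*Proof.* The numbers $\xi_L=E_L-Le$ are bounded. Let $\xi$ be their infimum, and choose $L$ with $\xi_L\le\xi+\delta$. Put $M=\lfloor\kappa_0\delta^{-1/2}\rfloor$, with $\kappa_0$ a small constant. Since $e\le\delta u_0$, Lemma 2 settles the case $L\le2M+1$. Otherwise, cutting after site $n\le2M+1$ and using $\xi_{L-n}\ge\xi_L-\delta$ gives
$$H_L-E_L\ge H_{[1,n]}-n\delta u_0-C\delta . \tag{20}$$
By Lemma 2, a ground state $\Psi$ therefore has $\langle K_{[1,2M+1]}\rangle\le C\delta$. By (10) we can fix $\kappa_0$ so that its first $2M+1$ spins are fully symmetric with probability at least $1/2$.

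Let $\Pi_m$ project the first $m$ spins onto $z^{\otimes m}$, and set $F_z=M^{-1}\sum_{m=M+1}^{2M}\Pi_m$. In this proof we give $dz$ total mass $M^4$. Then (13) gives $\kappa\le\int\|F_z\Psi\|^2dz\le C$. Define
$$\mathcal I=\int\langle F_z\Psi,(H_L-E_L)F_z\Psi\rangle\,dz,\qquad\mathcal G=M\int|g(z)|^2\|F_z\Psi\|^2dz .$$
Equation (20) with $n=M$, together with (6), gives $\mathcal I\ge\delta(\kappa\mathcal G-C)$.

For an upper bound, use a product basis built from $z$ and four orthogonal states. In this basis $F_z$ is diagonal and depends only on the position $\tau$ of the first excitation. The integrand of $\mathcal I$ equals
$$-\tfrac12\sum_{\sigma,\sigma'}\overline{\Psi(\sigma)}\,H_{\sigma\sigma'}\Psi(\sigma')\,\big(F_z(\sigma)-F_z(\sigma')\big)^2 .$$

Consider first a bond that carries an excitation in both configurations. It contributes only if it contains $\tau$ and both configurations lie in the range of $\Pi_M$. It changes $F_z$ by at most $1/M$. These terms total at most $CM^{-2}\langle\Pi_M\rangle$, whose integral is at most $C\delta$.

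In the remaining terms, $\sigma'$ arises by creating $d=1$ or $2$ excitations on an empty bond $(i,i+1)$ of $\sigma$. The squared difference is then at most $F_z(\sigma)$. It vanishes unless $i\le2M$ and $\sigma'$ has no other excitation in $[1,\max(M,i+1)]$. Let $R_i^d$ project onto these $\sigma'$. The terms in question total at most
$$C\delta\sqrt M\,\|F_z\Psi\|\Big(|g(z)|\,\big\langle\textstyle\sum_iR_i^1\big\rangle^{1/2}+\big\langle\sum_iR_i^2\big\rangle^{1/2}\Big).$$

By (13), $\int\langle\sum_iR_i^1\rangle dz\le C$. We claim that
$$\int\big\langle\textstyle\sum_iR_i^2\big\rangle dz\le C\big(M^{-1}+M\langle K_{[1,2M+1]}\rangle\big)\le C/M .$$
For $i<M$ this follows from (12) and (13) on $[1,M]$. For $i\ge M$, let $Z_i$ project onto the configurations whose second excitation is at $i+1$. Equation (11) on $[1,i]$ gives $R_i^2\le C(M^{-1}+MK_{[1,i]})Z_i$. The $Z_i$ are mutually orthogonal. Those multiplying a given bond $(j,j+1)$ of $K$ allow at most one excitation in $[1,\max(M,j+1)]$. This condition commutes with the bond, so (13) proves the claim.

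Thus $\delta(\kappa\mathcal G-C)\le\mathcal I\le C\delta(1+\sqrt{\mathcal G})$, and hence $\mathcal I\le C\delta$. For some $z$, the normalized $F_z\Psi$ has energy at most $E_L+C\delta$, and its first spin is exactly $z$. Joining it to its mirror image adds a bond of energy $\delta u(z)$. Therefore $\xi\le\xi_{2L}\le2\xi_L+C\delta\le2\xi+C\delta$, which gives $\xi\ge-C\delta$. ∎

*Proof of (a) and (d).* It suffices to consider sequences along which $\hat c$ converges. If the limit is off the FP and PC lines, one of the four named states minimizes both $u$ and $\zeta|_{\mathcal M}$. If it is on one of these lines, we use (9). In both cases Lemma 3 gives
$$|E_N-N\min\{0,e_{\rm C},e_{\rm U},e_{\rm B}\}|\le C\delta$$
for small $\delta$, with $C$ independent of $\ell$. Apply Lemma 4, divide by $N\delta^{3/2}$ and let $\ell\to\infty$. This proves (a).

The same argument with $-W$ in (17) gives, for small $\delta$,
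$$H_N-Ne\ge\delta(W-C), \tag{21}$$
with $C$ independent of $\ell$ and $W$. This holds whenever the symbol of $W$ on $\mathcal M$ is at most $\kappa\ell\,\theta(1-\theta)$ on the FP and PC lines, or at most $\kappa\ell(1\mp\cos3\varphi)$ inside P.

A translation-invariant state of energy density $e$ has $\langle1-T\rangle\le C\delta^{3/2}$, by Lemma 2. Its limits are therefore bosonic states of infinitely many spins. By the quantum de Finetti theorem [15], such a state is a mixture of pure product states $z^{\otimes\infty}$. By (a), the mixture is supported on $\mathcal M$. This settles F and C.

In P, $\cos3\varphi$ is the symbol of a three-site observable. By (10), moving three sites within a box of length $N$ changes their expectation by $o(1)$. Taking the expectation of (21) thus bounds the mean of $1\mp\cos3\varphi$ in the mixture by $C/\ell$. Since $\ell$ is arbitrary, this mean vanishes. ∎

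We turn to the order of the transitions. As in classical forbidden-gap arguments [16], we exclude intermediate values of the order parameter. To do so we carry (21) to all length scales with the IMS localization formula [17].

*Proof of (b).* Consider the strips $c_2=\min(0,4c_1)+\lambda\delta^{3/2}$, with $0\le\lambda\le10$. Divide the chain into blocks of $N_0=\lfloor\delta^{-1/2}\rfloor$ sites, and assign to each block the operator
$$\Theta=\frac1{N_0(N_0-1)}\sum_{i\ne i'}(1-T_{ii'}+Q_{ii'}).$$
It is collective, with symbol $\theta$. The SO(5) Casimir operator of the block is $4N_0+\sum_{i\ne i'}(T_{ii'}-Q_{ii'})$. Hence $0\le\Theta\le1+4/(N_0-1)$, and $\Theta$ is a function of the SO(5) highest weight. For a window $I$ of consecutive blocks, let $\Theta_I$ be the average of their variables. All these operators commute.

Let $\chi=(\chi_t)$ be a real unit vector that depends on $b$ consecutive block variables and is $\Lambda$-Lipschitz in each. Then
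$$\Big\|H_L-\sum_t\chi_tH_L\chi_t\Big\|=\frac12\Big\|\sum_t[\chi_t,[\chi_t,H_L]]\Big\|\le Cb\Lambda^2\delta . \tag{22}$$
Indeed, a bond operator is a sum of boundedly many pieces, each of no larger norm, that shift the highest weights by fixed bounded amounts. Such a piece changes $\chi$ by at most $C\Lambda/N_0$. Exchanges inside a block commute with $\chi$. There remain $b+1$ exchanges and $O(bN_0)$ terms of norm $O(\delta)$, which gives (22).

Fix $0<\eta\le1/50$, and take $\ell$ to be a large power of two. We claim that, for small $\delta$, every window of $2^k\ell$ blocks satisfies
$$H_L-Le\ge\delta\big(\Delta\,\mathbf 1(2\eta\le\Theta_I\le1-2\eta)-C\big),\qquad\Delta=\kappa\eta\ell, \tag{23}$$
where $C$ is independent of $k$, $L$, $\ell$ and $\eta$.

For $k=0$, cut out $I$ and apply Lemma 4 to the two outer pieces. Equation (21) with $W=\kappa\ell\,\Theta_I(1-\Theta_I)$ then gives the claim with the larger interval $[\eta,1-\eta]$.

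For the induction step, let $I$ have $2b$ blocks, and let $I_0,\dots,I_b$ be its subwindows of $b$ blocks. Put $r=b^{-1/4}$ and
$$\psi_t=\max\big(0,\,1-|\Theta_{I_t}-\Theta_I|/r\big),\qquad\chi_t=\psi_t\Big/\Big(\sum_{t'}\psi_{t'}^2\Big)^{1/2}.$$
The value $\Theta_I$ is the mean of $\Theta_{I_0}$ and $\Theta_{I_b}$, and consecutive $\Theta_{I_t}$ differ by at most $2/b$. So at least $\kappa rb$ of the $\psi_t$ exceed $1/2$. Each $\psi_t$ is $(rb)^{-1}$-Lipschitz in each variable. Hence $\Lambda^2\le C/(r^3b^2)$, and the error (22) is at most $Cr\delta$.

In the term $\chi_tH_L\chi_t$, apply the inequality already known for $I_t$. On the support of $\chi_t$ we have $|\Theta_{I_t}-\Theta_I|\le r$. We obtain the inequality for $I$, with the same $\Delta$, with the interval shortened by $r$ at each end, and with the constant increased by $Cr$. The sum of $r$ over all scales is $O(\ell^{-1/4})$, which is below $\eta$ for large $\ell$. This proves (23).

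Now take $I$ to be the whole chain, of length $L=2^k\ell N_0$. Since $E_L\le Le+C\delta$, a ground state has $\Theta_I\in[2\eta,1-2\eta]$ with probability at most $C/\Delta\le1/2$. One of the two outer ranges therefore has probability at least $1/4$. A Lipschitz cutoff and (22) produce a state of energy $E_L+O(1/L)$ supported in $\Theta_I\le3\eta$ or in $\Theta_I\ge1-3\eta$.

For any states of energy $Le+o(L)$, the variational principle shows that every limit of the bond average of $\langle Q\rangle$ lies between the one-sided slopes of $e$. By Lemma 2, such states have $\langle K\rangle\le C\delta^{3/2}L+o(L)$. By (10), that bond average then differs from $\langle\Theta_I\rangle$ by $O(\delta^{1/4})$. Thus $\partial e/\partial c_2$ lies outside $(4\eta,1-4\eta)$ wherever it exists in the strip.

By (a) and concavity, the slope tends to $1$ for $\lambda<\lambda_{\rm F,T}$ and to $0$ for $\lambda>\lambda_{\rm F,T}$. Being monotone, it must jump across the excluded interval at a single point $c_2^*$, which satisfies (5). This is the point where the slope passes $1/2$, so it does not depend on $\eta$. Since $\eta$ is arbitrary, (b) follows. ∎

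For $c_1<0$ we must still exclude a dilute gas of reversed spins on the ferromagnetic side of the kink. This requires errors proportional to the number of excitations.

**Lemma 5.** *Let $c_1=-\delta\to0$ and $c_2=4c_1+\lambda\delta^{3/2}$, with $\lambda\to\lambda_{\rm F}$. Let $N\sqrt\delta\to\ell$, with $\ell$ large, and let $D=o(N)$. Then, for small $\delta$, $H_N\ge0$ on the states of total spin $2N-D$.*

*Proof.* It suffices to consider a highest-weight state $\Psi$, in which at most $D$ sites differ from $|2\rangle$. Let $n_m$ count the sites with $S^z=m$. Put $n=n_1+n_0+n_{-1}$ and
$$R=\langle K+\delta n+\delta^{3/2}n_{-2}\rangle .$$
Here $v=\delta(7P_2-2Q)+\lambda\delta^{3/2}Q$. In terms of normalized symmetric pair states, $Q=|\mathsf s\rangle\langle\mathsf s|$ and $7P_2\ge\sum_{m=0}^2|\mathsf d_m\rangle\langle\mathsf d_m|$, where
$$\begin{aligned}\mathsf s&=\sqrt2|2,-2\rangle-\sqrt2|1,-1\rangle+|0,0\rangle,&\mathsf d_0&=2|2,-2\rangle+|1,-1\rangle-\sqrt2|0,0\rangle,\\ \mathsf d_1&=\sqrt6|2,-1\rangle-|1,0\rangle,&\mathsf d_2&=2|2,0\rangle-\sqrt3|1,1\rangle .\end{aligned}$$

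Consider the sites counted by $n$ that lie at an end of the chain or next to another excitation. By (11), (12) and $\delta ND\to0$, their expected number is $o(R/\delta)$. For the sites counted by $n_{-2}$, the corresponding number is $o(R/\delta^{3/2})$. By Cauchy–Schwarz, all off-diagonal terms are then $o(R)$, except those of order $\delta$ that involve $|2,-2\rangle$. Hence
$$\langle H_N\rangle\ge\langle K+8\delta n_0+12\delta n_{-1}+4\lambda\delta^{3/2}n_{-2}\rangle+2\delta\operatorname{Re}\langle\Psi,Y\Psi\rangle-o(R), \tag{24}$$
$$Y=\sum_i\Big(\big(6|1,-1\rangle-4\sqrt2\,|0,0\rangle\big)\langle2,-2|\Big)_{i,i+1}.$$

Let $\Psi_{\rm s}$ be the fully symmetric part of the $n=0$ component of $\Psi$. Let $\Psi'_k$ be the $n=k$ component of $\Psi-\Psi_{\rm s}$. By (12),
$$|\langle\Psi,Y\Psi'_k\rangle|\le C\sqrt{(k+2)D/N}\;\|\Psi'_k\|\,\big\langle(n+N^2K)\mathbf 1(n=k+2)\big\rangle^{1/2}.$$
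By (10), $\sum_k(k+2)\|\Psi'_k\|^2\le C\langle n+N^2K\rangle$. These components therefore contribute $o(R)$ to (24).

The vector $\Omega=\langle2,-2|_{i,i+1}\Psi_{\rm s}$ on the other $N-2$ spins does not depend on $i$, and $\|\Omega\|^2\le2\langle n_{-2}\rangle/N$. Let $\phi(i,i')$, for $i<i'$, be the amplitude in $\Psi$ for one of the ordered pairs $(0,0)$, $(1,-1)$, $(-1,1)$ at these sites, with all other spins equal to $\pm2$. Regard it as a vector on those other spins. The discrete Dirichlet forms $\mathcal D(\phi)$ of the three amplitudes sum to at most $\langle K\rangle$.

For any $\mu>0$,
$$\Big\|\sum_i\phi(i,i+1)\Big\|^2\le\Big(\frac2\mu+\frac N{\sqrt{2\mu}}\Big)\big(\mathcal D(\phi)+\mu\|\phi\|^2\big). \tag{25}$$
To see this, remove the hard core by the standard shift $i'\to i'-1$ (compare Ref. [18]) and extend $\phi$ symmetrically to a square. This doubles $\mathcal D$ and at most doubles $\|\phi\|^2$. The sum on the left is now a trace. Cauchy–Schwarz in the cosine basis gives the constant $2\sum_{k=0}^{N-2}\big(4-4\cos\frac{\pi k}{N-1}+\mu\big)^{-1}$, and comparison with an integral gives (25).

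Apply (25) with $\mu=16\delta$ to $(0,0)$ and with $\mu=12\delta$ to the other two pairs. Completing squares gives
$$2\delta|\langle\Psi,Y\Psi_{\rm s}\rangle|\le\tfrac9{10}\langle K+8\delta n_0+12\delta n_{-1}\rangle+\tfrac{20}9\big(4\sqrt2+3\sqrt6+C/\ell\big)\delta^{3/2}\langle n_{-2}\rangle .$$
The last coefficient is below $30$ for large $\ell$, whereas $4\lambda_{\rm F}>31$. Thus
$$\langle H_N\rangle\ge\kappa\langle K+\delta n_0+\delta n_{-1}+\delta^{3/2}n_{-2}\rangle-o(R). \tag{26}$$

It remains to control $n_1$. Let $\mathcal E_{mm'}=\sum_i|m\rangle\langle m'|_i$ for $m\ne m'$. The difference $n_{m'}(n_m+1)-\mathcal E_{mm'}^\dagger\mathcal E_{mm'}$ is the sum of $1-T_{ii'}$ over the pairs holding $m$ and $m'$. It therefore lies between $0$ and $2N^3K$. The condition $S^+\Psi=0$ expresses $\mathcal E_{21}\Psi$ through $\mathcal E_{10}\Psi$, $\mathcal E_{0,-1}\Psi$ and $\mathcal E_{-1,-2}\Psi$. Hence
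$$(N-D)\langle n_1\rangle\le C\langle N^3K+(D+1)n+n_{-2}\rangle .$$
So $\delta\langle n_1\rangle\le C_\ell\langle K+\delta^{3/2}n_{-2}\rangle+o(R)$. Equation (26) now gives $\langle H_N\rangle\ge(\kappa_\ell-o(1))R\ge0$. ∎

*Proof of (c).* We have $e\le0$ everywhere, and $e<0$ for $c_2<c_2^*$ by (b). Since $e$ is continuous and nondecreasing in $c_2$, it suffices to prove $e\ge0$ for $c_2^*<c_2<c_2^*+\delta^2$. Fix $\eta=1/50$, and take $L=2^k\ell N_0$ with $k$ large.

We first show that every dyadic window of at least $\ell$ blocks satisfies
$$H_L-Le\ge\delta\big(\Delta\,\mathbf 1(\Theta_I\ge\tfrac14)-C\big). \tag{27}$$
The slopes of $e$ are at most $4\eta$. So if $I$ is the whole chain, states supported in $\Theta_I\ge1/8$ have an excess energy proportional to $L$. Equation (27) then follows from (22) and Lemma 4.

Next, let $I$ have $b$ blocks and be one half of a window $I'$ for which (27) is known. Use a partition of unity with two pieces, supported in $\Theta_I\le3/4$ and $\Theta_I\ge1/2$. On the first piece apply (23). On the second, $\Theta_{I'}\ge1/4$, so apply (27) for $I'$. The error (22) is at most $C\delta/b$, which is summable over the scales. This proves (27).

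Now tile the chain by windows $I$ of $\ell$ blocks. Extend each except the last by one site to the right, obtaining intervals $I^+$ with $H_L=\sum H_{I^+}$. Let $N=|I^+|$, and let $X=1-\mathbf S_{I^+}^2/4N^2$, where $\mathbf S_{I^+}$ is the total spin. This operator commutes with $H_{I^+}$ and $\Theta_I$, and its symbol equals $\theta$ on $\mathcal M$. Equations (9) and (17), with $\omega(0,z)\ge-C\theta$, give
$$H_{I^+}\ge\delta\big(\kappa\ell X(1-X)-CX-o(1)\big).$$
Lemma 5 covers the sectors in which $X\to0$. For large $\ell$ and small $\delta$ we conclude that
$$H_{I^+}\ge\delta\big(\mathbf 1(\tfrac14\le X\le\tfrac78)-C\,\mathbf 1(X>\tfrac78)\big). \tag{28}$$

The symbol of $(X-\Theta_I)^2$ vanishes on $\mathcal M$. Equation (21) and Lemma 4 therefore give $H_L-Le\ge\delta(\ell(X-\Theta_I)^2-C)$. Averaging this with (27) yields
$$H_L-E_L\ge\delta\big(\kappa\ell\,\mathbf 1(X\ge\tfrac12)-C\big).$$
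Evaluate this in $\chi(X)\Psi$, where $\Psi$ is a ground state and $\chi$ rises linearly from $0$ at $1/2$ to $1$ at $3/4$. The left side becomes $\frac12\langle[\chi,[H_L,\chi]]\rangle$. Only the two bonds leaving $I^+$ contribute, and they change $X$ by $O(1/N)$. The double commutator thus has norm $O(N^{-2})$ and is supported in $1/4\le X\le7/8$. It follows that
$$\langle\mathbf 1(X>\tfrac78)\rangle\le C\ell^{-3}\,\langle\mathbf 1(\tfrac14\le X\le\tfrac78)\rangle .$$
For large $\ell$, Eq. (28) then gives $\langle H_{I^+}\rangle\ge0$ for every window. Hence $E_L\ge0$ and $e\ge0$. ∎

The sign of $\lambda_{\rm T}$ matters for real atoms. Suppose that $a_4>a_2$ and that the mean-field condensate is polar, so that $10a_2>7a_0+3a_4$ [2]. Convexity of $1/a$ gives $10/a_2<7/a_0+3/a_4$, which by (2) means $c_2<0$. Since $c_2^*>0$, such an atom lies on the uniaxial side of the transition once $\delta$ is small enough.

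The central scattering lengths of Ref. [2] put $^{87}$Rb in this class, and its coordinates $(0.36,0.34,0.30)$ [7] correspond to $\delta\approx0.04$. This suggests that $^{87}$Rb is not trimerized, contrary to the estimate of Ref. [4]. It is only an indication, because the theorem gives no numerical threshold for $\delta$.

Eckert *et al.* [19] proposed nematic and cyclic phases near the center of the triangle, which Ref. [4] did not find to be stable. Part (d) shows that these orders are present locally, which is compatible with the absence of long-range order. The selection of uniaxial or biaxial order is the order by disorder predicted for condensates in Refs. [9,10]. We have not shown that a phase transition separates these two orders in the chain.

The closest antecedent of part (b) is the perturbative theory of Phuc, Kawaguchi and Ueda [11] for three-dimensional condensates. They predicted fluctuation-induced metastability at the same two boundaries and noted that the CF line does not move. Their shifts are of order $|c_1|^{5/2}$ and enlarge F and C. In the chain the shifts are of order $|c_1|^{3/2}$ and have the opposite sign.

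The transitions could be detected without resolving a small gap or a weak dimerization. By (b), the probability that two neighbors form a singlet jumps from nearly $1/5$ to nearly $0$, however small $\delta$ is. Nearest-neighbor singlet correlations have already been measured with superlattices for two-component bosons [20].

To summarize, near the SU(5) point the spin-2 boson chain has four local orders and two nontrivial first-order lines, given by (5). One of these lines is exactly the boundary of the saturated ferromagnet. Their continuation to the edges of the triangle remains open, as does the long-distance behavior of the uniaxial, biaxial and cyclic regions.

---

[1] M. Greiner *et al.*, Nature **415**, 39 (2002).

[2] C. V. Ciobanu, S.-K. Yip and T.-L. Ho, Phys. Rev. A **61**, 033607 (2000).

[3] M. Koashi and M. Ueda, Phys. Rev. Lett. **84**, 1066 (2000).

[4] P. Chen, Z.-L. Xue, I. P. McCulloch, M.-C. Chung and S.-K. Yip, Phys. Rev. A **85**, 011601(R) (2012); arXiv:1105.3773.

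[5] P. Chen *et al.*, Phys. Rev. Lett. **114**, 145301 (2015).

[6] C. Li *et al.*, *The case of SU(3) criticality in spin-2 chains*, arXiv:2108.10329.

[7] F. Lange, S. Ejima and H. Fehske, *Dynamic response of spin-2 bosons in one-dimensional optical lattices*, arXiv:1905.06587.

[8] M. Aizenman, H. Duminil-Copin and S. Warzel, Ann. Henri Poincaré **21**, 2737 (2020).

[9] J. L. Song, G. W. Semenoff and F. Zhou, Phys. Rev. Lett. **98**, 160408 (2007).

[10] A. M. Turner, R. Barnett, E. Demler and A. Vishwanath, Phys. Rev. Lett. **98**, 190404 (2007).

[11] N. T. Phuc, Y. Kawaguchi and M. Ueda, *Fluctuation-induced and symmetry-prohibited metastabilities in spinor Bose-Einstein condensates*, arXiv:1301.3642; see also S. Uchino, M. Kobayashi and M. Ueda, arXiv:0912.0355.

[12] M. Correggi, A. Giuliani and R. Seiringer, *Validity of the spin-wave approximation for the free energy of the Heisenberg ferromagnet*, arXiv:1312.7873.

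[13] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton, 1982).

[14] M. Lewin, P. T. Nam, S. Serfaty and J. P. Solovej, Commun. Pure Appl. Math. **68**, 413 (2015).

[15] R. L. Hudson and G. R. Moody, Z. Wahrsch. verw. Gebiete **33**, 343 (1976).

[16] R. Kotecký and S. B. Shlosman, Commun. Math. Phys. **83**, 493 (1982).

[17] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987), Ch. 3.

[18] M. Napiórkowski and R. Seiringer, *Free energy asymptotics of the quantum Heisenberg spin chain*, arXiv:1912.01967.

[19] K. Eckert *et al.*, New J. Phys. **9**, 133 (2007).

[20] S. Trotzky *et al.*, Phys. Rev. Lett. **105**, 265303 (2010).
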